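# Nielsen–Thurston classification of braids in logarithmic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $n$, we decide the Nielsen–Thurston type of an $n$-strand braid of length $\ell$ deterministically with $O(\log \ell)$ bits of memory. This bound is optimal. The proof rests on a criterion which reads reducibility from the exponents occurring in the two-point Lawrence representation, applied to lifts of the braid to coverings of degree at most six. For four strands we also obtain a randomized algorithm which reads its input only once, with logarithmic memory and a bounded number of arithmetic operations per letter.

## 1. Introduction

### 1.1. Statement of the main result

Every braid is periodic, reducible or pseudo-Anosov (pA). The type can be found with train tracks [BH] or with Garside theory [GW]. Calvez and Wiest [CW] showed that for a 4-braid of length $\ell$ this takes time $O(\ell^2)$, and Calvez [C] extended the bound to any fixed number of strands.

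For general surfaces, Bell and Webb [BW] gave a polynomial algorithm, and Baroni [Ba] gave one which is also polynomial in the complexity of the surface. The stretch factor and foliations of a pA class can be computed in quadratic time [MSTY], and periodicity can be tested in quasi-linear time [BS].

These methods store normal forms, train track maps or coordinates of curves, which occupy at least linear space. By contrast, the word problem in the braid group $B_n$ needs only logarithmic space, because $B_n$ is linear [Bi1, Kr, LZ]. We prove that the whole classification needs no more. As usual, the input is read-only and only the work space is counted.

**Theorem 1.1.** *For every $n\ge3$ there is a deterministic algorithm which decides the Nielsen–Thurston type of an $n$-braid, given as a word of length $\ell$ in the Artin generators, in space $O(\log\ell)$. No deterministic algorithm does so in space $o(\log \ell)$.*

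The algorithm is explicit. Its running time is polynomial, but of large degree. In the four-strand setting of [CW], randomness allows time and space to be small together.

**Theorem 1.2.** *There is a randomized algorithm which, given $L$, reads a 4-braid word of length at most $L$ once from left to right, and returns its Nielsen–Thurston type with error probability $O(1/L)$. It uses $O(\log L)$ bits of memory. For each letter it performs $O(1)$ arithmetic operations modulo a prime of $O(\log L)$ bits, chosen in advance.*

**Corollary 1.3.** *The following can be decided in deterministic logarithmic space:*

- *the Nielsen–Thurston type in the mapping class group of any fixed punctured sphere, and in that of the closed surface of genus two;*
- *for fixed $n$, whether a knot, given as the closure of an $n$-braid of Dehornoy floor at least 3, is a torus knot, a satellite knot or a hyperbolic knot.*

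The rest of this section introduces the representation and states our criterion, Proposition 1.7. Section 2 derives the algorithms from it, Section 3 proves it, and Section 4 contains an example and some open problems.

### 1.2. Reducible braids

Let $S_n=\mathbb C\setminus\{1,\dots,n\}$, which we regard as a sphere with $n+1$ punctures, one of them $\infty$. Braids are isotopy classes of compactly supported diffeomorphisms of $\mathbb C$ preserving $\{1,\dots,n\}$. Positive twists are counterclockwise, $P_n$ is the pure braid group, and $\Delta^2$ is the full twist. "Reducible" means reducible and not periodic.

We use the following standard facts [FM, CB]. The type is unchanged by taking nonzero powers, and lifts of pA classes to finite coverings are pA. A pure braid is periodic if and only if it is central. It fails to be pA if and only if it fixes a simple closed curve having at least two punctures of the sphere on each side.

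A pA class $X$ on a finite-area hyperbolic surface has two compact measured geodesic laminations $\Lambda^\pm$, with measures of full support, such that:

- $\Lambda^+$ and $\Lambda^-$ cross each other;
- every half-leaf of $\Lambda^\pm$ is dense in $\Lambda^\pm$;
- the complementary regions are ideal polygons with at most one puncture;
- for an arc $\eta$ between punctures, the $\Lambda^\pm$-measure of the geodesic $X^{\pm N}\eta$ tends to $0$ as $N\to\infty$.

### 1.3. The Lawrence representation

Let $m\ge3$. For $1\le i<m$, let $\alpha_i$ be the interval $(i,i+1)$, let $\beta_i$ be the line $\operatorname{Re}z=i+\frac12$, and let $\beta_i'=\beta_i+\varepsilon$ for a small $\varepsilon>0$.

Let $F$ be the deck group of the universal covering of $S_m$. For $g\in F$, write $[g]\in\mathbb Z^m$ for its vector of winding numbers around $1,\dots,m$. Fix a lift of the upper half-plane. Let $\tilde\alpha_i$ be the lift of $\alpha_i$ in its boundary, and let $\tilde\beta_i,\tilde\beta_i'$ be the lifts crossing $\tilde\alpha_i$.

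Let $f$ represent $X\in P_m$. Its *preferred lift* $\tilde f$ is the one which is the identity far out in the chosen half-plane. If $s\in\alpha_i$ and $f(s)\in\beta_j$, then $\tilde f$ sends the corresponding point of $\tilde\alpha_i$ into $g\tilde\beta_j$ for a unique $g\in F$. We call $v(s)=[g]$ the *label* of this crossing. Crossings with $\beta'_j$ are labelled in the same way. The sign of a transverse crossing is $\operatorname{sgn}(s)=\operatorname{sgn}\operatorname{Re}\frac{df}{ds}$.

Let $\Theta(z,z')$ be the continuous argument of
$$\frac{f(z')-f(z)}{z'-z}$$
which vanishes when both points are far away. It is symmetric, and its restriction to real $z,z'$ extends continuously to the diagonal. The linking number of two strands is $\operatorname{lk}(c,d)=\Theta(c,d)/2\pi$. Write $\nu(s,s')$ for the integer nearest to $\Theta(s,s')/\pi$.

The space of *ordered* pairs of distinct points of the punctured disc has first homology $\mathbb Z^{2m+1}$, with group ring
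$$R=\mathbb Z[q_1^{\pm1},\dots,q_m^{\pm1},{q'_1}^{\pm1},\dots,{q'_m}^{\pm1},t^{\pm1}].$$
The group $P_m$ acts on the second locally finite homology of this space with twisted coefficients $R$ [L].

This module is free of rank $D=m(m-1)$. A basis consists of the components $\sigma$, squares and triangles, of
$$\{(s,s'): s,s'\in\textstyle\bigcup_i\alpha_i,\ s\ne s'\}.$$
For the intersection pairing, the dual basis consists of the surfaces $\tau$ of the form $\beta_i\times\beta_j$ with $i\neq j$, $\beta_j\times\beta_j'$ or $\beta_j'\times\beta_j$. See [Bi2] and [AP, Theorem A and the following remark]. The latter treats unordered pairs with coefficients in the group ring of a regular covering, which includes our case.

We obtain a representation $\rho:P_m\to GL_D(R)$ whose entries are intersection sums:
$$
\rho(X)_{\tau\sigma}=\sum_{\substack{(s,s')\in\sigma\\ (f(s),f(s'))\in\tau}}\operatorname{sgn}(s)\operatorname{sgn}(s')\;q^{v(s)}\,{q'}^{\,v(s')}\,t^{(\nu(s,s')-\nu_{\tau\sigma})/2}. \tag{1}
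$$
Here $f$ is any representative for which the crossings are transverse, and the integer $\nu_{\tau\sigma}$ depends only on $\tau$ and $\sigma$.

Let $\operatorname{Supp}(X)\subset\mathbb Z^m$ be the set of exponent vectors of $(q_1,\dots,q_m)$ occurring in the entries of $\rho(X)$. Write $\deg_c$ and $\operatorname{ord}_c$ for the largest and smallest exponent of $q_c$. Omitting zero traces, put
$$
r_c^+(X)=\max_{1\le j\le D}\frac{\deg_c\operatorname{tr}\rho(X^j)}{j},\qquad 
r_c^-(X)=\min_{1\le j\le D}\frac{\operatorname{ord}_c\operatorname{tr}\rho(X^j)}{j}.
$$

**Lemma 1.4.** *As $N\to\infty$, the largest and smallest $c$-coordinates in $\operatorname{Supp}(X^N)$ are $Nr_c^+(X)+O(1)$ and $Nr_c^-(X)+O(1)$.*

*Proof.* Extend the valuation $-\deg_c$ to an algebraic closure of the fraction field of $R$. Let $r$ be the largest degree of an eigenvalue of $\rho(X)$. By the Jordan form, the largest degree of an entry of $\rho(X)^N$ is $Nr+O(1)$.

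Clearly $r_c^+\le r$. By Newton's identities, the $j$th elementary symmetric function of the eigenvalues has degree at most $jr_c^+$. Hence $r\le r_c^+$. The argument for $\operatorname{ord}_c$ is the same. ∎

For $c\ne d$, put $X_{cd}=\Delta^{-2\operatorname{lk}(c,d)}X$. In this braid the strands $c$ and $d$ have linking number zero.

**Definition 1.5.** A pure braid $X$ is *narrow* if $r_c^+(X)=r_c^-(X)$ for some $c$. It is *cross-shaped* if there are distinct strands $c,d,e$ such that $Y=X_{cd}$ satisfies both of the following conditions.

(i) There is an $E$ such that $\min(|v_c|,|v_d-v_e|)\le E$ for all $N\ge0$ and all $v\in\operatorname{Supp}(Y^N)$.

(ii) Either $r_c^+(Y)>0$ and $r_e^+(Y)>r_d^+(Y)$, or $r_c^-(Y)<0$ and $r_e^-(Y)<r_d^-(Y)$.

### 1.4. Derived braids

A key step in [CW] is to let each puncture of the sphere play the role of $\infty$. We do the same, and in addition pass to coverings.

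Consider the finitely many subgroups of $\pi_1(S_n)$ of index at most 6 whose associated coverings have genus zero. Let $\Gamma\le P_n$ consist of the braids which, under the Artin action, preserve each of these subgroups and fix all punctures of the coverings. It has finite index in $B_n$.

For each such covering and each of its punctures, fix an orientation-preserving identification with some $S_m$ which sends that puncture to $\infty$. Lifting defines a homomorphism
$$\Gamma\longrightarrow P_m/\langle\Delta^2\rangle\cong\{X\in P_m:\operatorname{lk}(1,2)=0\}.$$

**Definition 1.6.** The images of $x\in\Gamma$ under these finitely many homomorphisms are its *derived braids*. The *degree* of a derived braid is that of the covering.

We can now state the criterion.

**Proposition 1.7.** *A braid $x\in\Gamma$ is pseudo-Anosov if and only if none of its derived braids is narrow or cross-shaped. If $n=4$, then $x$ is pseudo-Anosov if and only if none of its derived braids of degree one is narrow.*

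## 2. Proposition 1.7 implies Theorems 1.1 and 1.2

Condition (i) involves all powers of $Y$ and an unspecified constant. We first reduce it to a test of polynomial size.

**Lemma 2.1.** *Suppose that $|v_c|\le k$ and $|v_d-v_e|\le k$ on $\operatorname{Supp}(Y)$, and put $E_0=Dk$. Then condition (i) holds if and only if its inequality holds with $E=E_0$ for $0\le N<D(4E_0+3)$.*

*Proof.* Let $M=\rho(Y)$. Replace the variable $q_e$ by $q_dq_e$, and write $u=q_c$ and $y=q_d$. The exponents of $u$ and $y$ are then $v_c$ and $v_d-v_e$. Set
$$\mathcal U_E=\prod_{|j|\le E}(u\partial_u-j),\qquad \mathcal Y_E=\prod_{|j|\le E}(y\partial_y-j).$$
The inequality in (i) holds on $\operatorname{Supp}(Y^N)$ exactly when $\mathcal U_E\mathcal Y_E M^N=0$.

*The finite test implies (i).* Let $\chi$ be the characteristic polynomial of $M$, acting on sequences through the shift $N\mapsto N+1$. It annihilates the sequence $(M^N)$. By the Leibniz rule, if $\chi^j$ annihilates a sequence, then $\chi^{j+1}$ annihilates its image under any derivation.

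The operator $\mathcal U_{E_0}\mathcal Y_{E_0}$ has $4E_0+2$ factors. Thus the sequence $\mathcal U_{E_0}\mathcal Y_{E_0}M^N$ satisfies a monic linear recurrence of order $D(4E_0+3)$. If that many initial terms vanish, all terms vanish.

*Condition (i) implies the finite test.* Suppose that (i) holds with some $E\ge E_0$. Let $G$ be an entry of
$$\sum_{N\ge0}M^NT^N=(1-TM)^{-1}.$$
We regard $G$ as an element of $K(u,y)$, where $K$ is the field generated by $T$ and the remaining variables. Then $\mathcal U_E\mathcal Y_EG=0$.

No irreducible factor $\pi\in K[u,y]$ of the reduced denominator of $G$ involves both variables. Indeed, such a $\pi$ would divide neither $u\partial_u\pi$ nor $y\partial_y\pi$. Every factor of our operator would then raise the order of the pole along $\pi$. Consequently $G\in K(u)\otimes_KK(y)$.

By Cramer's rule, $G=P/\det(1-TM)$, where the exponents of $u$ and $y$ in $P$ lie in $[-E_0,E_0]$. The determinant equals $1$ at $T=0$, so its coefficients of $u^0$ and of $y^0$ are nonzero. Hence $G\in V_u\otimes V_y$, where $V_u\subset K(u)$ and $V_y\subset K(y)$ consist of the functions with poles of order at most $E_0$ at $0$ and $\infty$.

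On $V_u$, the operators $\mathcal U_E$ and $\mathcal U_{E_0}$ have the same kernel, spanned by the $u^j$ with $|j|\le E_0$. The same holds for $y$. The kernel of a tensor product of linear maps is determined by the kernels of its factors. Therefore $\mathcal U_{E_0}\mathcal Y_{E_0}G=0$. ∎

The next lemma uses the modular method of [LZ].

**Lemma 2.2.** *Fix $m$ and generators of $P_m$. Given a word for $X$, one can list $\operatorname{Supp}(X)$ and compute the numbers $r_c^\pm(X)$ in logarithmic space.*

*Proof.* Let the word have length $L$, and let $P$ be an entry of $\rho(X)$ or one of the traces $\operatorname{tr}\rho(X^j)$, $j\le D$. Its exponents are bounded in absolute value by $CL$, and its coefficients by $2^{CL}$, for a constant $C$. There are polynomially many possible exponent vectors $\mathbf e\in\mathbb Z^{2m+1}$, and it suffices to test which ones occur.

For a prime $p>2CL+1$, the coefficient at $\mathbf e$ is congruent modulo $p$ to
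$$-\sum_{\xi\in(\mathbb F_p^*)^{2m+1}}\xi^{-\mathbf e}P(\xi).$$
Each $P(\xi)$ is obtained by multiplying matrices of fixed size over $\mathbb F_p$ along the word. The sum can thus be computed in space $O(\log p)$.

A nonzero coefficient has at most $CL$ prime divisors. It is therefore enough to try the first $CL+1$ primes above $2CL+1$, and these are polynomially bounded. ∎

*Proof of Theorem 1.1.* Fix $\kappa\ge1$ such that $x^\kappa\in\Gamma$ for every $x\in B_n$. The algorithm is as follows.

0. INPUT: a word $x$ in the letters $\sigma_i^{\pm1}$.
1. If $x^\kappa$ commutes with all the $\sigma_i$, RETURN "periodic".
2. For each derived braid $X$ of $x^\kappa$, compute the numbers $r_c^\pm(X)$. If some $X$ is narrow, RETURN "reducible".
3. For each $X$ and each triple $c,d,e$, test (ii), and test (i) by Lemma 2.1. If both hold for some choice, RETURN "reducible".
4. RETURN "pseudo-Anosov".

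It is correct by Proposition 1.7.

Step 1 is an instance of the word problem, so it needs logarithmic space. Words of length $O(\ell)$ for the derived braids are produced from $x^\kappa$ by Reidemeister–Schreier rewriting and a fixed substitution. This takes bounded memory. Forming $X_{cd}$ requires only a counter.

In Lemma 2.1 we have $k=O(\ell)$, so Step 3 applies Lemma 2.2 to $O(\ell)$ words of length $O(\ell^2)$. These words are never stored: their letters are recomputed when needed. A composition of a bounded number of logarithmic-space computations runs in logarithmic space, which proves the upper bound.

For the lower bound, fix a pA braid $z$. The word $z^iz^{-j}$ is periodic if $i=j$ and pA otherwise. The language $\{0^i1^i\}$ cannot be recognized in space $o(\log\ell)$ [LSH]. ∎

*Proof of Theorem 1.2.* Let $X$ be a derived braid of $x^\kappa$ of degree one, and let $M=\rho(X)$, a $12\times12$ matrix. Its determinant is a monomial up to sign. The exponent of $q_c$ in it lies between $12r_c^-$ and $12r_c^+$, by the proof of Lemma 1.4. Hence $r_c^+=r_c^-$ if and only if none of the Laurent polynomials
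$$(\operatorname{tr}M^j)^{12}(\det M)^{-j},\qquad 1\le j\le12,$$
involves $q_c$. This amounts to a list of polynomial identities, obtained by comparing two independent copies of $q_c$.

The matrix $M$ is a diagonal block of the matrix of $x^\kappa$ in a fixed representation of $B_4$, induced from $\Gamma$. Periodicity is also a list of identities, in the faithful Lawrence–Krammer representation. By Proposition 1.7, the type is thus determined by the vanishing of boundedly many Laurent polynomials. They have exponents $O(L)$ and coefficients $2^{O(L)}$.

We test them by fingerprinting, as is done for word problems in [LLTX]. Choose a random prime $p\in[L^3,2L^3]$ and random values in $\mathbb F_p^*$ for all variables. While reading the word, maintain its matrices in these representations. At the end, take their $\kappa$th powers and evaluate the polynomials.

A nonzero polynomial in our list vanishes identically modulo only $O(L)$ of the $\Omega(L^3/\log L)$ available primes. For any other prime, it vanishes at the chosen point with probability $O(L/p)$, by the Schwartz–Zippel lemma. ∎

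*Proof of Corollary 1.3.* The group $B_n/\langle\Delta^2\rangle$ has finite index in the mapping class group of the sphere with $n+1$ punctures. So we take a fixed power and rewrite it as a braid. Spheres with at most three punctures have finite mapping class groups.

In genus two, the Birman–Hilden homomorphism to the mapping class group of the six-punctured sphere preserves the type [FM]. Finally, under the stated hypothesis on the Dehornoy floor, Ito [I] proves that the three kinds of knots correspond to periodic, reducible and pA braids respectively. ∎

## 3. Proof of Proposition 1.7

### 3.1. Outline of the proof, notation

We first show that the labels which are maximal or minimal for the coordinatewise order on $\mathbb Z^m$ survive the cancellations in (1). For a pA braid, labels of different powers can be added up to a bounded error, and this is incompatible with being cross-shaped.

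For a braid fixing a curve, condition (i) is easy to obtain. The purpose of the coverings is to obtain (ii).

We give each punctured Riemann sphere $S$ its conformal hyperbolic metric, with universal covering $\mathbb H^2$ and deck group $F$. Except in Section 3.2, $\alpha_i$ and $\beta_j$ denote geodesic representatives, for a given identification of $S$ with $S_m$. We fix cusp neighbourhoods so small that a simple geodesic enters one only by running straight to the puncture.

A lift $\tilde X$ of a pure mapping class $X$ acts on the parabolic points, and hence on the geodesics joining them. It normalizes $F$. Since $X$ is pure,
$$[\tilde Xg\tilde X^{-1}]=[g]\qquad(g\in F).$$
Define the finite nonempty set
$$\mathcal L(\tilde X)=\{[g]:\ \tilde X\tilde\alpha_i\text{ crosses }g\tilde\beta_j\text{ for some }i,j\}.$$
It depends only on the linking of endpoints, not on the metric.

All these crossings lie above a fixed compact subset of $S$. Indeed, $X\alpha_i$ avoids the cusp $\infty$, and $\beta_j$ avoids the other cusps. In Sections 3.2 and 3.3, $\tilde X$ is the preferred lift of a pure braid $X$.

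### 3.2. Extremal labels do not cancel

The following proof adapts Bigelow's Key Lemma [Bi1]. Ito and Wiest [IW] used that technique to relate the extreme degrees in a single variable $q$ to labels of curve diagrams. We need the version for the partial order, since it also detects labels inside the convex hull.

**Lemma 3.1.** *We have $\operatorname{Supp}(X)\subset\mathcal L(\tilde X)$. Every maximal or minimal element of $\mathcal L(\tilde X)$ belongs to $\operatorname{Supp}(X)$.*

*Proof.* Choose $f$ so that the arcs $f(\alpha_i)$ are transverse to the lines $\beta_j$ and form no bigons with them. Two lifts then meet at most once, and the set of labels is $\mathcal L(\tilde X)$.

For small $\varepsilon$, each crossing $s$ with $\beta_j$ has a neighbouring crossing $s^+$ with $\beta_j'$, with the same sign and label. There are no other crossings with $\beta_j'$. The first statement follows from (1).

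Let $v$ be a maximal label, occurring at a crossing of $f(\alpha_i)$ with $\beta_j$. Let $Z\subset\alpha_i$ be the set of all crossings of these two arcs with label $v$. Put $\mu(s)=\nu(s,s)$, so that $\operatorname{sgn}(s)=(-1)^{\mu(s)}$.

**Claim.** *If $s\in Z$, then $\Theta(s,s')<\mu(s)\pi+\pi/2$ for all $s'\in\alpha_i$.*

Suppose not. Moving from $s$ towards $s'$, let $s_1$ be the first point where $\Theta(s,s_1)=\mu(s)\pi+\pi/2$. Then $f(s_1)\in\beta_j$. Let $\delta$ be the loop which follows $f(\alpha_i)$ from $f(s)$ to $f(s_1)$ and returns along $\beta_j$. Its homology class is $v(s_1)-v(s)$.

Consider the path $y\mapsto\log(f(y)-f(s))$, for $y$ between $s$ and $s_1$. It is simple, it comes from real part $-\infty$, and it stays strictly below the horizontal line through its endpoint until it reaches that endpoint. Continue it leftwards along this line. The resulting curve bounds a region $\Omega$ contained in a half-strip, and runs around it counterclockwise.

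By the argument principle, the winding number of $\delta$ around a puncture $c$ is the number of values of $\log(c-f(s))$ in $\Omega$. Thus $v(s_1)\ge v(s)$.

By maximality, equality holds, so $\Omega$ contains none of these values. The map $\zeta\mapsto f(s)+e^\zeta$ on $\Omega$ then contracts $\delta$ in $S_m$. Two lifts of our arcs therefore meet twice. This contradiction proves the claim.

For distinct $s,s'\in Z$, we have $\Theta(s,s')\in\pi/2+\pi\mathbb Z$. The claim and the symmetry of $\Theta$ give
$$\Theta(s,s')\le\pi\min(\mu(s),\mu(s'))-\pi/2.$$
For small $\varepsilon$, it follows that
$$\nu(s,s'^+)\le\min(\mu(s),\mu(s')),\qquad \nu(s,s^+)=\mu(s).$$

Let $\mu_0=\max_Z\mu$, and consider the pairs $(s,s'^+)$ with $s,s'\in Z$ and $\nu(s,s'^+)=\mu_0$. There is at least one. Each has $\mu(s)=\mu(s')=\mu_0$, so its sign in (1) is positive. The sign of $s'^+-s$ is $(-1)^{\mu_0}$, so these pairs all lie in the same triangle $\sigma$.

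For $\tau=\beta_j\times\beta'_j$, they are exactly the pairs contributing to one monomial of $\rho(X)_{\tau\sigma}$. Hence $v\in\operatorname{Supp}(X)$. For minimal labels, reverse the inequalities and the orientation. ∎

### 3.3. The pseudo-Anosov case

Throughout this subsection, $X\in P_m$ is pA. The convexity underlying Lemma 3.4 is familiar from Fried's homology directions [F] and Hadari's homological shadows [H]. We give direct proofs of what we need.

**Lemma 3.2.** *Let $\lambda$ be a geodesic which is a limit of lifts of $X^N\alpha_i$, with $N\to\infty$. Then every lift of a leaf of $\Lambda^+$ is a limit of $F$-translates of $\lambda$. The same holds for $X^{-N}\beta_j$ and $\Lambda^-$.*

*Proof.* The $\Lambda^+$-measure of $X^N\alpha_i$ tends to zero, so $\lambda$ crosses no leaf. Hence $\lambda$ is a leaf or lies in a lifted complementary region. All ideal points of such a region, with at most one exception, are endpoints of leaves. So $\lambda$ is asymptotic to a half-leaf, and half-leaves are dense. ∎

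**Lemma 3.3.** *The braid $X$ is not narrow.*

*Proof.* Suppose that $r_c^+=r_c^-$. By Lemmas 1.4 and 3.1, the $c$-coordinates in $\mathcal L(\tilde X^N)$ lie in an interval of length at most $C$, with $C$ independent of $N$.

Call $[g]_c$ the *height* of $g\tilde\beta_1$. If two lifts of $\beta_1$ are crossed by one lifted leaf of $\Lambda^+$, then by Lemma 3.2 they are crossed by one lift of some $X^N\alpha_1$. Their heights therefore differ by at most $C$. Let $C_0$ be the largest difference which occurs in this way.

By density, every lifted half-leaf crosses infinitely many translates of a pair realizing $C_0$. The heights crossed by a whole leaf differ by at most $C_0$. It follows that the greatest height crossed by a leaf is attained infinitely often along each of its halves.

Two asymptotic half-leaves cross the same lifts of $\beta_1$, with finitely many exceptions. So asymptotic leaves have the same greatest height.

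Now lift the complementary region containing the puncture $c$. Its sides form a chain of consecutively asymptotic leaves, so they all have the same greatest height. But this chain is preserved by a meridian of $c$, which raises all heights by one. This is a contradiction. ∎

**Lemma 3.4.** *There are $N_0$ and $C$ with the following property. If $N_1,N_2\ge N_0$, $v\in\mathcal L(\tilde X^{N_1})$ and $v'\in\mathcal L(\tilde X^{N_2})$, then some element of $\mathcal L(\tilde X^{N_1+N_2})$ differs from $v+v'$ by at most $C$ in each coordinate.*

*Proof.* Write $v=[g]$ and $v'=[g']$, where
$$\lambda^+=g^{-1}\tilde X^{N_1}\tilde\alpha_i\ \text{ crosses }\tilde\beta_j,\qquad 
\lambda^-=\tilde X^{-N_2}g'\tilde\beta_{j'}\ \text{ crosses }\tilde\alpha_{i'}.$$
Both geodesics meet a fixed compact subset of $\mathbb H^2$.

We claim that, for $N_1,N_2$ large, $k\lambda^+$ crosses $\lambda^-$ for some $k$ in a fixed finite subset of $F$. Otherwise, take counterexamples with $N_1,N_2\to\infty$ for an exhaustion of $F$ by finite sets, and pass to a convergent subsequence. Since crossing is an open condition, no translate of the first limit geodesic crosses the second. By Lemma 3.2, no leaf of $\Lambda^+$ would then cross a leaf of $\Lambda^-$. This proves the claim.

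Applying $\tilde X^{N_2}$, we find that
$$\big(\tilde X^{N_2}kg^{-1}\tilde X^{-N_2}\big)\,\tilde X^{N_1+N_2}\tilde\alpha_i\quad\text{crosses}\quad g'\tilde\beta_{j'}.$$
Thus $v+v'-[k]\in\mathcal L(\tilde X^{N_1+N_2})$. ∎

**Lemma 3.5.** *The braid $X$ is not cross-shaped.*

*Proof.* Suppose that the pA braid $Y=X_{cd}$ satisfies (i) and the first alternative of (ii). The second alternative is treated symmetrically, using minimal labels. Let $N_0$ and $C$ be given by Lemma 3.4 for $Y$.

Since $r_c^+>0$, we can fix $N_2\ge N_0$ and $v'\in\operatorname{Supp}(Y^{N_2})$ with $v'_c>2E+C$.

For large $N_1$, choose $v\in\operatorname{Supp}(Y^{N_1})$ with $v_e$ as large as possible. By Lemma 1.4,
$$v_e-v_d\ge N_1(r_e^+-r_d^+)-O(1)>E.$$
Condition (i) gives $|v_c|\le E$.

By Lemmas 3.4 and 3.1, there is a $v''\in\operatorname{Supp}(Y^{N_1+N_2})$ with $v''\ge v+v'-(C,\dots,C)$. In particular $v''_c>E$. Moreover,
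$$v''_e\ge N_1r_e^+-O(1),\qquad v''_d\le N_1r_d^++O(1).$$
For large $N_1$ we thus also have $v''_e-v''_d>E$, contradicting (i). ∎

The derived braids of a pA braid are pA. Lemmas 3.3 and 3.5 therefore prove one direction of Proposition 1.7.

### 3.4. Widths and coverings

Now let $\tilde X$ be any lift of any pure mapping class $X$ of $S$. All $O(1)$ terms below are independent of $N$.

A *divisor* will mean a formal sum $\varphi=\sum n_p\,p$ of punctures, with integer coefficients of sum zero. Let $\theta_\varphi:\mathbb H^2\to\mathbb R$ be a continuous branch of
$$\frac1{2\pi}\sum_{p\ne\infty}n_p\arg(z-p).$$
Up to an additive constant, it is independent of the coordinate $z$. It is also unchanged when $\varphi$ is pulled back, with multiplicities, to a finite covering of genus zero.

We have $\theta_\varphi(gz)=\theta_\varphi(z)+\varphi([g])$, where we also write $\varphi$ for the associated linear form on homology. For instance, $c-\infty$ is the $c$th coordinate. The variation of $\theta_\varphi$ is uniformly bounded along rays running straight out of a cusp neighbourhood to the puncture. In particular, $\theta_\varphi$ is bounded on each $\tilde\alpha_i$ and $\tilde\beta_j$.

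**Lemma 3.6.** *Let $f$ be any homeomorphism representing $X^N$, and let $\tilde f$ be its lift corresponding to $\tilde X^N$. For every $v\in\mathcal L(\tilde X^N)$ there is a point $z\in\mathbb H^2$ such that, for every divisor $\varphi$,*
$$\varphi(v)=\theta_\varphi(\tilde fz)-\theta_\varphi(z)+O(1).$$
*The error bound depends only on $\varphi$.*

*Proof.* Let $v=[g]$, where the endpoints of $\tilde f(\tilde\alpha_i)$ and $g\tilde\beta_j$ are linked. Take $z\in\tilde\alpha_i$ with $\tilde fz\in g\tilde\beta_j$. ∎

We call $\theta_\varphi(\tilde fz)-\theta_\varphi(z)$ the *$\varphi$-displacement*. It depends only on the image of $z$ in $S$. Put
$$H_N(\varphi)=\max\varphi\big(\mathcal L(\tilde X^N)\big).$$

**Lemma 3.7.**

(a) *Let $\tilde\eta$ be a geodesic joining two parabolic points, and let $K\subset S$ be compact. Then $\theta_\varphi\le H_N(\varphi)+O(1)$ on the part of $\tilde X^N\tilde\eta$ above $K$. If $\tilde\eta$ lifts a simple arc, this holds on all of $\tilde X^N\tilde\eta$.*

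(b) *The number $H_N(\varphi)$ changes by $O(1)$ if we change the identification of $S$ with $S_m$, including the choice of $\infty$. The same is true if we pull $\varphi$ back to a finite covering of genus zero on which $\tilde X$ induces a pure class.*

*Proof.* (a) Let $z\in\tilde X^N\tilde\eta$ lie above $K$. Moving $z$ a bounded distance changes $\theta_\varphi(z)$ by a bounded amount.

First, $z$ is within bounded distance of $\tilde X^Nk\tilde\alpha_i$, for some $i$ and some $k$ in a finite set depending only on $\tilde\eta$. Indeed, any two parabolic points above finite punctures are joined by a finite chain of lifts of the $\alpha_i$. Ideal polygons with a fixed number of sides are uniformly thin, which settles the case of such endpoints.

By thinness again, it remains to consider a geodesic $(\zeta,\xi)$ with $\zeta$ above a finite puncture and $\xi$ above $\infty$. Let $g$ generate the stabilizer of $\xi$. In the upper half-plane model, normalize the images of $\zeta,g\zeta,\xi$ under $\tilde X^N$ to be $0,\pm1,\infty$. Points above $K$ then have bounded imaginary part. So $z$ is within bounded distance of $\tilde X^N(\zeta,g\zeta)$, and the previous case applies.

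Secondly, a point of $\tilde X^N\tilde\alpha_i$ above a fixed compact set is within bounded distance of a crossing of this geodesic with a lift of some $\beta_j$. Otherwise, translating and passing to a limit gives a geodesic which crosses no lift of any $\beta_j$ and avoids the cusp neighbourhood of $\infty$. But the $\beta_j$ cut $S$ into once-punctured ideal monogons and bigons. All but one of the ideal points of a lifted region lie above $\infty$, so no such geodesic exists.

Thus $z$ is within bounded distance of $k'g'\tilde\beta_j$, with $[k']=[k]$ and $[g']\in\mathcal L(\tilde X^N)$. This proves the inequality. For a simple arc, the parts inside the cusp neighbourhoods add only a bounded amount.

(b) We have $H_N(\varphi)=\theta_\varphi(z)+O(1)$ for a crossing point $z$ on some $\tilde X^N\tilde\alpha_i$. This point lies above a fixed compact set. Changing the identification or passing to a finite covering preserves the parabolic points and the function $\theta_\varphi$. Apply (a) in both directions. ∎

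Define
$$h(\varphi)=\limsup_{N\to\infty}\frac{H_N(\varphi)}N,\qquad w(p,p')=h(p-p')+h(p'-p).$$
The function $h$ is subadditive and positively homogeneous. By Lemma 3.7(b), it is compatible with pull-backs. Replacing $\tilde X$ by $g\tilde X$ adds $\varphi([g])$ to $h(\varphi)$, so the *width* $w(p,p')$ does not depend on the lift.

For the preferred lift of a braid, Lemmas 1.4 and 3.1 give
$$H_N(c-\infty)=Nr_c^++O(1),\qquad H_N(\infty-c)=-Nr_c^-+O(1).\tag{2}$$
In particular, $w(c,\infty)=r_c^+-r_c^-$.

For a simple arc $\eta$ from $p$ to $p'$, let $\operatorname{osc}(\eta)$ be the oscillation, $\sup-\inf$, of $\theta_{p-p'}$ on a lift of $\eta$. We picture the universal covering of $\hat{\mathbb C}\setminus\{p,p'\}$ as a plane with horizontal coordinate $\theta_{p-p'}$. A lift $\bar\eta$ separates it into a left and a right side. We shall use the following observation:

$(*)$ *On the region between $\bar\eta$ and $\bar\eta+1$, the horizontal coordinate has oscillation at most $\operatorname{osc}(\eta)+1$.*

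**Lemma 3.8.** *Let $\eta$ be a simple geodesic arc from $p$ to $p'$. Every simple arc $\eta_N$ isotopic to $X^N\eta$ satisfies*
$$\operatorname{osc}(\eta_N)\ge Nw(p,p')-O(1).$$
*For the geodesic representative, $\operatorname{osc}(\eta_N)=Nw(p,p')+O(1)$.*

*Proof.* Take $p'=\infty$, and represent $X^N$ by a homeomorphism sending $\eta$ to $\eta_N$. By $(*)$, its $(p-p')$-displacement has oscillation at most $\operatorname{osc}(\eta)+\operatorname{osc}(\eta_N)+2$. Lemma 3.6 and (2) give the inequality. For geodesics, the reverse inequality follows from Lemma 3.7(a) and (2). ∎

The next proof uses Kakimizu's surgery in the infinite cyclic covering [Ka].

**Lemma 3.9.** *Suppose that $X$ has a pure lift to the double covering branched at two punctures $b,b'$. Let $\hat b$ lie above $b$, and let $p_1$ lie above a third puncture $p$. Then $w(p_1,\hat b)\le w(p,b)$.*

*Proof.* Put $p=0$ and $b=\infty$, and fix a ray $\beta$ from $p$ to $b$ avoiding $b'$. Let $\eta$ be a simple geodesic arc from $p$ to $b$. Perturb the geodesic $X^N\eta$ slightly, so that it is transverse to $\beta$ and radial near both ends. The resulting arc $\eta^0$ has $\operatorname{osc}(\eta^0)\le Nw(p,b)+O(1)$.

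The lifts of $\beta$ are vertical lines, and a lift $\bar\eta^0$ meets at most $\operatorname{osc}(\eta^0)+1$ of them. Suppose that it meets some, and let $V$ be the rightmost one.

Consider the region lying to the left of both $\bar\eta^0$ and $V$. Its frontier has exactly one noncompact component. This component lies strictly to the right of $\bar\eta^0-1$, since both $\bar\eta^0$ and $V$ do.

Push it slightly into the region. It then lies strictly between $\bar\eta^0-1$ and $\bar\eta^0$, so it projects to a simple arc $\eta^1$ disjoint from $\eta^0$. It misses $V$ and meets no new vertical line. We may take $\eta^1$ transverse to $\beta$, radial near its ends and disjoint from $b'$.

Repeating this gives arcs $\eta^0,\dots,\eta^k=\beta$, consecutive ones being disjoint, with $k\le\operatorname{osc}(\eta^0)+2$.

Lift them to the double covering, starting at $p_1$. Consecutive lifts are disjoint arcs from $p_1$ to $\hat b$. By $(*)$, their oscillations differ by at most one. The lift of $\eta^0$ thus has oscillation at most $Nw(p,b)+O(1)$. Now apply Lemma 3.8 in the covering. ∎

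We need one more normalization. Suppose that the puncture $d$ has coefficient zero in $\varphi$. Choose a parabolic point $\xi$ above $d$, write $\tilde X\xi=g\xi$, and put $\omega_d(\varphi)=\varphi([g])$. This is the limit of the $\varphi$-displacement at $d$. The function
$$h_d(\varphi)=h(\varphi)-\omega_d(\varphi)$$
is independent of the lift and subadditive. It is compatible with pull-backs, with $d$ replaced by any puncture above it.

For the preferred lift of a braid, $\omega_\infty=0$ and $\omega_d(c-\infty)=\operatorname{lk}(c,d)$. Hence
$$r_c^+(X_{cd})=h_d(c-\infty),\qquad r_c^-(X_{cd})=-h_d(\infty-c).\tag{3}$$

### 3.5. The case of an invariant curve

Let $x\in\Gamma$ be non-pA, and let $\gamma$ be a simple closed geodesic fixed by $x$. It divides the punctures of the sphere into two sets $A$ and $B$.

If one set consists of just two punctures, then $x$ fixes the arc joining them on that side of $\gamma$. Their width is zero by Lemma 3.8, so a derived braid of degree one is narrow. When $n=4$ there are five punctures, so this case always occurs. This proves the second statement of Proposition 1.7.

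For general $n$, assume that no derived braid is narrow. Then all widths in all our coverings are positive, and $|A|,|B|\ge3$. We shall construct a cross-shaped derived braid.

**Step 1: choosing a side.** Choose $a\in A$ and $b\in B$ for which $W=w(a,b)$ is as large as possible. Let $\eta$ be a simple geodesic arc from $a$ to $b$ crossing $\gamma$ once.

Each geodesic $x^N\eta$ also crosses $\gamma$ exactly once. It therefore splits into two pieces $\eta_N^A$ and $\eta_N^B$. By Lemma 3.8, the oscillations of $\theta_{a-b}$ on these pieces add up to at least $NW-O(1)$. Exchanging the two sides if necessary, we may assume that
$$\limsup_{N\to\infty}\frac{\operatorname{osc}(\eta_N^A)}N\ge\frac W2.\tag{4}$$
Let $U$ be the closed disc bounded by $\gamma$ which contains $A$.

**Step 2: a double covering.** Let $S'$ be the double covering branched at $b$ and at another puncture of $B$. Write $\hat b$ for the puncture above $b$. The disc $U$ has two disjoint lifts $U_1,U_2$. For $p\in A$, write $p_i$ for its lift in $U_i$. By Lemma 3.9 and the choice of $W$,
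$$w(p_1,\hat b)\le W\qquad(p\in A).\tag{5}$$

For distinct $p,p'\in A$, we have
$$h_{\hat b}(p'_1-p_1)+h_{\hat b}(p_1-p'_1)=w(p_1,p'_1)>0.$$
So at most one $p$ satisfies $h_{\hat b}(p_1'-p_1)\le0$ for all $p'\ne p$. Likewise, at most one $p$ satisfies $h_{\hat b}(p_1-p_1')\le0$ for all $p'\neq p$. Since $|A|\ge3$, we can choose $p\in A$ and $p',p''\in A\setminus\{p\}$ such that
$$h_{\hat b}(p'_1-p_1)>0,\qquad h_{\hat b}(p_1-p''_1)>0.\tag{6}$$

**Step 3: a triple covering.** Let $S''\to S'$ be the cyclic covering of degree three branched at $p_1$ and $\hat b$. Then $S''$ has genus zero and degree six over $S_n$.

Take the puncture above $p_1$ as $\infty$, and let $X$ be the corresponding derived braid. Let $d$ be the puncture above $\hat b$, and let $e$ be one of the three punctures above $a_2$.

The divisor $\hat b-p_1$ pulls back to $3(d-\infty)$. By (5),
$$w(d,\infty)\le W/3.$$

On the other hand, $U_2$ contains no branch point. So $e$ lies in a closed disc $U''$ which maps homeomorphically onto $U$ and does not contain $\infty$. On $U''$, the divisor $e-\infty$ agrees with the pull-back of $a-b$. Hence $\theta_{e-\infty}-\theta_{a-b}$ is bounded on each lift of $U''$ to $\mathbb H^2$.

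The lift of $x^N\eta$ starting at $e$ is the image under $X^N$ of a fixed simple arc. It begins with a copy of $\eta_N^A$ in $U''$. By Lemma 3.7(a) and (4),
$$w(e,\infty)\ge W/2.$$

Since $W>0$, we obtain $w(e,\infty)>w(d,\infty)$. Thus
$$r_e^+>r_d^+\qquad\text{or}\qquad r_e^-<r_d^-.\tag{7}$$
Multiplication by $\Delta^2$ translates all labels by $(1,\dots,1)$, so it does not affect either inequality.

**Step 4: condition (ii).** Suppose that the first inequality in (7) holds. The divisor $p'_1-p_1$ pulls back to $\sum_c(c-\infty)$, where $c$ runs over the three punctures above $p_1'$. By (6) and subadditivity, one of them satisfies $h_d(c-\infty)>0$. By (3), $r_c^+(X_{cd})>0$.

If the second inequality holds, the same argument with $p_1-p_1''$ gives a puncture $c$ above $p_1''$ with $r_c^-(X_{cd})<0$. In both cases, $Y=X_{cd}$ satisfies (ii).

**Step 5: condition (i).** The curve $\partial U_1$ separates the two branch points of $S''\to S'$. Its preimage is therefore a single simple closed curve. It bounds an inner disc containing $d$ and $e$, and an outer disc containing $c$ and $\infty$. Since $x$ fixes $\gamma$ and its lifts are pure, $Y$ has a representative $f$ preserving both discs.

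On the inner disc, $\frac1{2\pi}\arg(z-c)$ has a bounded continuous branch $\psi$. For the preferred lift, the $(c-\infty)$-displacement of $f^N$ there equals
$$\psi(f^Nz)-\psi(z)+N\operatorname{lk}(c,d).$$
This is bounded independently of $N$, because $\operatorname{lk}(c,d)=0$ in $Y$.

On the outer disc, $\arg\frac{z-d}{z-e}$ has a bounded continuous branch, and $\omega_\infty(d-e)=0$. So the $(d-e)$-displacement of $f^N$ is bounded there in the same way.

Every point lies in one of the two discs. By Lemma 3.6, $\min(|v_c|,|v_d-v_e|)$ is bounded on the union of the sets $\mathcal L(\tilde Y^N)$. By Lemma 3.1, condition (i) follows.

Thus $X$ is cross-shaped, and Proposition 1.7 is proved. ∎

## 4. Examples and conjectures

The following example shows the failure of convexity which the criterion detects.

**Example 4.1.** Let $X=\sigma_1^2\sigma_4^2\in P_5$, a product of two disjoint Dehn twists. By Lemma 3.6, the labels of $X^N$ stay within bounded distance of the two segments joining $0$ to
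$$N(1,1,0,0,0)\qquad\text{and}\qquad N(0,0,0,1,1).$$
Both endpoints occur, on the arcs $\alpha_1$ and $\alpha_4$. Thus $r_1^+=r_4^+=1$ and $r_3^+=0$, and $X$ is cross-shaped with $(c,d,e)=(1,3,4)$. For large $N$, no label comes near the midpoint of the two endpoints, in contrast with Lemma 3.4.

For four strands, the type is determined by traces, which is why one reading of the input suffices. For $n\ge5$ our test examines individual matrix coefficients, and we have not proved the analogue of Theorem 1.2.

**Conjecture 4.2.** *Theorem 1.2 holds for every fixed number of strands.*

Our algorithm detects the existence of a reduction curve without constructing one. It is natural to ask for the construction as well.

**Conjecture 4.3.** *For fixed $n$, a braid sending the canonical reduction system of a given $n$-braid to a family of round curves can be computed in logarithmic space.*

Finally, both the representation and Lemma 3.1 depend on planarity. The method as it stands does not cover the mapping class groups of surfaces of genus at least three.
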